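\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\YY}{\mathbb Y}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathcal K}
\newcommand{\II}{\mathcal I_2}
\newcommand{\ff}{\mathfrak f}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\xrightarrow{d}}

\title{\bf A short proof of the Rosenblatt limit for sample autocovariance
operators of Hilbert space-valued linear processes}
\author{Claude}
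\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A theorem of D\"uker and Zoubouloglou states that, under strong long-range
dependence, the scaled sample autocovariance operators of a Hilbert
space-valued linear process converge to a double Wiener-It\^o integral. We
derive it in a few steps from the central limit theorem for i.i.d.\ vectors,
one second-moment inequality and dominated convergence. The argument needs no
tightness criterion, no finite-dimensional distributions and no remainder
integrals, and it works under a weaker integrability condition. We also correct
the moment assumption. We use a fourth moment of the Hilbert norm, which follows
from the original $L^4$ condition on finite measure spaces. On infinite measure
spaces, an example shows that the $L^4$ condition is not sufficient.
\end{abstract}

\section{Introduction}

The purpose of this article is to give a short proof of a non-central limit
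theorem for functional time series with long memory. Let $\HH$ be a real
separable Hilbert space, let $\{\eps_i\}_{i\in\ZZ}$ be centered i.i.d.\ random
elements of $\HH$, and let $T$ be a bounded self-adjoint operator on $\HH$. The
model is
\begin{equation}\label{eq:model}
X_n=\sum_{j=0}^\infty u_j\eps_{n-j},\qquad u_j=(j+1)^{T-I}.
\end{equation}
For the lags $h=0,\dots,H$, we compare the two elements
\begin{equation}\label{eq:acov}
\widehat\Gamma_{N,h}\doteq\frac1N\sum_{n=1}^N X_{n+h}\otimes X_n
\quad\text{and}\quad
\Gamma_h\doteq\EE(X_h\otimes X_0)
\end{equation}
of $\HH\otimes\HH$ as $N\to\infty$.

When $\HH=\RR$, the operator $T$ is a number $d$. With four finite moments, the
fluctuations of \eqref{eq:acov} are Gaussian for $d<1/4$ and follow the
Rosenblatt law for $1/4<d<1/2$. We refer to \citet{HK}, who also treat heavy
tails, and to \citet{D20} for vector-valued series. In infinite dimensions,
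\citet{Mas} obtained Gaussian limits for summable coefficients, while
\citet{CR} and \citet{D18} studied the sample mean under long memory.

The non-Gaussian limit in infinite dimensions is the main theorem of
\citet{DZ}, cited below as DZ. It is their Theorem 3.5, and their Theorem 3.3 is
its form in $L^2$. We know of no other proof. The recent non-central limit
theorem of \citet{DRZ} allows general nonlinear transformations, but it concerns
Gaussian sequences whose autocovariance operators share an eigenbasis, and so it
does not cover \eqref{eq:model}.

Like DZ, we use two classical ideas. One is to split a quadratic form into its
diagonal and off-diagonal parts, as in \citet{HK}. The other is to approximate
kernels by step functions, as in \citet{Sur} and
\citet[Proposition 14.3.2]{GKS}. The technical work that DZ need to carry out
this plan is replaced by three observations.
\begin{enumerate}
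\item For a step kernel, the off-diagonal form is a continuous function of
finitely many sums of i.i.d.\ vectors. The central limit theorem in $\HH$
therefore gives weak convergence for the norm topology at once. DZ (Lemma A.3)
work at finitely many spatial points and then verify the three conditions of a
criterion of \citet{CK}. The inequality that takes us to general kernels also
constructs the limit, which replaces their Theorem 4.4.
\item We are free to choose the time interval attached to each innovation. If
these intervals are moved $H+1$ steps into the past, then all the discrete
kernels are bounded pointwise by a fixed multiple of the limiting kernel. The
three remainder integrals in Lemma 5.3 of DZ then do not arise. (Domination by
products of powers is a familiar tool in the scalar theory; see \citealp{BT}.)
\item By the triangle inequality, the diagonal coefficients have $\ell^2$ norm
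at most $4$, for all values of the memory parameters. This replaces the
logarithmic covariance estimates in Lemma 5.1 of DZ.
\end{enumerate}
We use no result of DZ and no limit theorem for dependent sequences in this
proof.

One hypothesis has to be corrected. DZ represent $\HH$ as $L^2(\YY,\mu)$ and
assume that the $L^4(\YY,\mu)$ norm of $\eps_0$ has a fourth moment. For finite
$\mu$, our theorem contains theirs as stated. For infinite $\mu$, their
statement is false; see Proposition \ref{prop:mom}. We prove it for every
$\sigma$-finite $\mu$ under $\EE\|\eps_0\|_\HH^4<\infty$, which is the condition
that their own argument requires.

Section \ref{s:prelim} fixes the notation and Section \ref{s:main} states the
results. Section \ref{s:int} treats the double integral together with its
discrete counterpart. The proof of the main theorem is completed in Section
\ref{s:proofs}, and Section \ref{s:open} lists two questions. The appendix is
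not used in that proof. It deals with the moment assumption and with the
Gaussian regime.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and standard facts}

We write $\|\cdot\|$ for the norm of the Hilbert space at hand, $\|\cdot\|_q$
for the norm of $\ell^q(\ZZ)$, and $|A|$ for the length of an interval.
Intervals of time have the form $(a,b]$. The symbol $t_+^{\,a}$ means $t^a$ if
$t>0$ and $0$ otherwise.

The central limit theorem is used in the following form
\citep[Chapter 2]{Bosq}. If $\xi_1,\xi_2,\dots$ are centered i.i.d.\ elements of
a separable Hilbert space with $\EE\|\xi_1\|^2<\infty$, then
$n^{-1/2}(\xi_1+\dots+\xi_n)$ converges in distribution to the centered Gaussian
element with the covariance of $\xi_1$. We also use the continuous mapping
theorem, Slutsky's lemma, and the fact that bounded Lipschitz test functions
determine convergence in distribution \citep[Chapter 1]{Bil}.

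\subsection{The spectral representation}

By the spectral theorem, there are a $\sigma$-finite measure space $(\YY,\mu)$
and a unitary map $U:\HH\to L^2(\YY)$ such that $UTU^*$ is multiplication by a
function $d$. Following DZ, we speak of the \emph{second regime} when
\begin{equation}\label{eq:regime}
\tfrac14<d(r)<\tfrac12,\qquad r\in\YY.
\end{equation}
The function $d$ may approach both endpoints. We abbreviate
$\delta=\delta(r,s)\doteq d(r)+d(s)\in(\frac12,1)$. We identify
$L^2(\YY)\otimes L^2(\YY)$ with $L^2(\YY^2)$ through
$(x\otimes y)(r,s)=x(r)y(s)$, and we take jointly measurable versions of all
random functions.

\subsection{The linear process in $L^2(\YY)$}

When $\HH=L^2(\YY)$ and $T$ is multiplication by $d$, the model reads
\begin{equation}\label{eq:modelL2}
X_n(r)=\sum_{i\in\ZZ}u_{n-i}(r)\eps_i(r),\qquad
u_k(r)\doteq(k+1)_+^{d(r)-1},\quad k\in\ZZ.
\end{equation}
In this case we write $\widehat\gamma_{N,h}$ and $\gamma_h$ for the quantities
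in \eqref{eq:acov}. Put $\sigma(r,s)\doteq\EE\eps_0(r)\eps_0(s)$ and
$\sigma^2(r)\doteq\EE\eps_0(r)^2$. The terms of \eqref{eq:modelL2} are
orthogonal, and
\begin{equation}\label{eq:wellposed}
\sum_{k\ge0}\EE\|u_k\eps_0\|^2\le2\int_\YY\frac{\sigma^2(r)}{1-2d(r)}\,\mu(dr).
\end{equation}
Condition \eqref{eq:int} below makes the right side finite, so the series
converges in mean square in $L^2(\YY)$.

\section{Main Results}\label{s:main}

Let $\Xi_N$ be multiplication by $N^{1-d(r)-d(s)}$ on $L^2(\YY^2)$. The limit is
\begin{equation}\label{eq:kernel}
\mathfrak R\doteq\II(\ff),\qquad
\ff(r,s,x,y)\doteq\int_0^1(v-x)_+^{d(r)-1}(v-y)_+^{d(s)-1}\,dv,
\end{equation}
where $\II$ is the double Wiener-It\^o integral, in the variables $x$ and $y$,
with respect to a Brownian motion that has the covariance of $\eps_0$. It is
constructed in Section \ref{s:int}.

\begin{theorem}\label{thm:L2}
Let $\{X_n\}$ be given by \eqref{eq:modelL2}. Assume \eqref{eq:regime},
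\begin{equation}\label{eq:mom}
\EE\|\eps_0\|^4<\infty
\end{equation}
and
\begin{equation}\label{eq:int}
K\doteq\int_\YY\frac{\sigma^2(r)}{(1-2d(r))\sqrt{2d(r)-1/2}}\,\mu(dr)<\infty .
\end{equation}
Then, for every $H\ge0$,
\[
\big(\Xi_N(\widehat\gamma_{N,h}-\gamma_h)\big)_{h=0}^H\dto
(\mathfrak R,\dots,\mathfrak R)\quad\text{in }L^2(\YY^2)^{H+1}.
\]
\end{theorem}

\begin{remark}\label{rem:compare}
We compare these assumptions with those of DZ.
\begin{enumerate}
\item DZ assume \eqref{eq:int} without the square root. That is a stronger
condition, because $0<2d-1/2<1$.
\item In place of \eqref{eq:mom}, DZ assume
$\EE\|\eps_0\|_{L^4(\YY)}^4<\infty$. This implies \eqref{eq:mom} when $\mu$ is
finite, since $\|x\|_{L^2}^4\le\mu(\YY)\|x\|_{L^4}^4$. When $\mu$ is infinite,
their assumptions still give convergence in $L^2(B\times B)^{H+1}$ for each set
$B$ of finite measure, by Theorem \ref{thm:L2} for the restricted process.
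\item For any $\mu$, the bound in the proof of Lemma 5.1 of DZ contains the
integral of $N^{1-2\delta}\operatorname{Var}(\eps_0(r)\eps_0(s))$ over $\YY^2$.
Since $N^{-1}\le N^{1-2\delta}\le1$, that integral is finite exactly when
\eqref{eq:mom} holds.
\end{enumerate}
\end{remark}

For a general Hilbert space, the scaling is
$\Delta_N^U\doteq(U^*\otimes U^*)\,\Xi_N\,(U\otimes U)$. The limit is
$\mathfrak Z_U\doteq(U^*\otimes U^*)\mathfrak R$, where $\mathfrak R$ is built
from the covariance of $U\eps_0$. The following is the main theorem.

\begin{theorem}[Second regime]\label{thm:main}
Let $\{X_n\}$ be given by \eqref{eq:model}. Assume \eqref{eq:regime},
\eqref{eq:mom}, and \eqref{eq:int} with $\sigma^2(r)=\EE(U\eps_0)(r)^2$. Then,
for every $H\ge0$,
\[
\big(\Delta_N^U(\widehat\Gamma_{N,h}-\Gamma_h)\big)_{h=0}^H\dto
(\mathfrak Z_U,\dots,\mathfrak Z_U)\quad\text{in }(\HH\otimes\HH)^{H+1}.
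\]
\end{theorem}

The next result shows that the moment assumption of DZ has to be changed, and it
identifies the best exponent. The threshold $1/d$ is the one found by \citet{HK}
on the real line.

\begin{proposition}\label{prop:mom}
\leavevmode
\begin{enumerate}
\item[(i)] Let $d\in(\frac14,\frac12)$ be constant, let $2\le p<1/d$, and let
$\YY=(0,\infty)$ carry Lebesgue measure. There are centered i.i.d.\ innovations
with $\|\eps_0\|_{L^4}=1$ and $\EE\|\eps_0\|_{L^2}^p<\infty$ for which
$\Xi_N(\widehat\gamma_{N,0}-\gamma_0)$ is not tight. They satisfy all the
hypotheses of Theorems 3.3 and 3.5 of DZ.
\item[(ii)] If $2<p\le4$ and $d(r)\ge1/p$ for all $r$, then Theorems
\ref{thm:L2} and \ref{thm:main} hold with \eqref{eq:mom} replaced by
$\EE\|\eps_0\|^p<\infty$.
\end{enumerate}
\end{proposition}

For completeness we also prove the Gaussian companion of the main theorem,
Theorem 3.1 of DZ. We give the covariance in coordinates, where it is Bartlett's
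formula. For $m\in\ZZ$ put
$\Gamma_m(a,b)\doteq\EE\langle X_m,a\rangle\langle X_0,b\rangle$, and let
$\kappa(a_1,\dots,a_4)$ be the joint cumulant of
$\langle\eps_0,a_1\rangle,\dots,\langle\eps_0,a_4\rangle$.

\begin{theorem}[First regime]\label{thm:first}
Let $X_n=\sum_{j\ge0}u_j\eps_{n-j}$, where the $u_j$ are arbitrary bounded
operators with $\sum_j\|u_j\|_\op^{4/3}<\infty$, and assume \eqref{eq:mom}. Then
$(\sqrt N(\widehat\Gamma_{N,h}-\Gamma_h))_{h=0}^H$ converges in distribution in
$(\HH\otimes\HH)^{H+1}$ to a centered Gaussian element $(G_h)_{h=0}^H$ with
\begin{align*}
\EE\langle G_p,a\otimes b\rangle\langle G_q,a'\otimes b'\rangle
&=\sum_{m\in\ZZ}\big[\Gamma_{m+p-q}(a,a')\Gamma_m(b,b')
 +\Gamma_{m+p}(a,b')\Gamma_{m-q}(b,a')\big]\\
&\quad+\sum_{j,k\ge0}\kappa(u_{j+p}^*a,\,u_j^*b,\,u_{k+q}^*a',\,u_k^*b').
\end{align*}
\end{theorem}

The first sum must run over all of $\ZZ$, although it is printed over $m\ge0$ in
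DZ.

\section{Double Wiener-It\^o Integrals and Their Discrete Counterparts}
\label{s:int}

Define the finite measure
$\nu(dr,ds)\doteq\sigma^2(r)\sigma^2(s)\,\mu(dr)\mu(ds)$ on $\YY^2$ and the
space of kernels
\[
\KK\doteq L^2(\YY^2\times\RR^2,\ \nu\otimes dx\,dy).
\]
Both the integral and its discrete counterpart rest on the following inequality.

\begin{lemma}\label{lem:ineq}
Let $\xi_i$ be independent centered elements of $L^2(\YY)$ with
$\EE\xi_i(r)^2=t_i\sigma^2(r)$, and let $g_{ij}\in L^2(\nu)$. Then
\[
\EE\Big\|\sum_{i\ne j}g_{ij}\,\xi_i\otimes\xi_j\Big\|^2
\le2\sum_{i\ne j}t_it_j\|g_{ij}\|_{L^2(\nu)}^2,
\]
and the series on the left converges in mean square if the right side is finite.
\end{lemma}

\begin{proof}
It suffices to treat finite sums. For fixed $(r,s)$, the products
$\xi_i(r)\xi_j(s)$ with $i<j$ are orthogonal, because in two different pairs
some index occurs only once. Their variances are $t_it_j\sigma^2(r)\sigma^2(s)$.
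The same holds for $i>j$. Apply $(a+b)^2\le2a^2+2b^2$ and integrate over
$\YY^2$.
\end{proof}

\subsection{The integral}

Let $W$ be a two-sided Brownian motion in $L^2(\YY)$ whose increment $W(A)$ over
an interval $A$ has $|A|$ times the covariance of $\eps_0$. Call a kernel
\emph{elementary} if
\begin{equation}\label{eq:elem}
e(r,s,x,y)=\sum_{k,l=1}^m g_{kl}(r,s)\one_{A_k}(x)\one_{A_l}(y),
\end{equation}
where $A_1,\dots,A_m$ are disjoint bounded intervals, each
$g_{kl}\in L^2(\YY^2)$ is bounded, and $g_{kl}=0$ unless $A_k$ and $A_l$ are at
positive distance. These kernels form a vector space. It is dense in $\KK$,
because the allowed coefficients are dense in $L^2(\nu)$ and the line $x=y$ has
measure zero. Set
\begin{equation}\label{eq:Ielem}
\II(e)\doteq\sum_{k,l}g_{kl}\,W(A_k)\otimes W(A_l).
\end{equation}
Subdividing the intervals does not change this sum, so $\II$ is well defined and
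linear. By Lemma \ref{lem:ineq} with $t_k=|A_k|$,
\begin{equation}\label{eq:Ibound}
\EE\|\II(f)\|^2\le2\|f\|_\KK^2
\end{equation}
for elementary $f$. Hence $\II$ extends by continuity to $\KK$, where
\eqref{eq:Ibound} remains valid.

\begin{remark}
This is the construction of \citet{Ito}; see \citet{FT} for dependent
integrators. It gives the integral in Definition 4.2 of DZ. Indeed, the
variables $W(A)(r)$ have the covariances $\sigma(r,s)|A\cap B|$ prescribed there,
and \eqref{eq:Ielem} is their formula for step kernels. If $e_n\to f$ in $\KK$,
then $\II(e_n)\to\II(f)$ in mean, and along a subsequence
$e_n(r,s,\cdot)\to f(r,s,\cdot)$ in $L^2(\RR^2)$ for $\nu$-almost every $(r,s)$.
These are the two requirements of that definition. Where
$\sigma^2(r)\sigma^2(s)=0$, all the integrals vanish.
\end{remark}

\subsection{The discrete counterpart}

For each $N$, let $\{J_i\}_{i\in\ZZ}$ be \emph{any} partition of $\RR$ into
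intervals of length $1/N$, which we call cells. For $f\in\KK$, put
\begin{equation}\label{eq:Q}
Q_N(f)\doteq\sum_{i\ne j}\Big(N\int_{J_i\times J_j}f(\cdot,\cdot,x,y)\,dx\,dy\Big)
\,\eps_i\otimes\eps_j .
\end{equation}
By the Cauchy--Schwarz inequality, the square of the coefficient is at most
$\int_{J_i\times J_j}f^2\,dx\,dy$. So Lemma \ref{lem:ineq} gives
\begin{equation}\label{eq:Qbound}
\EE\|Q_N(f)\|^2\le2\|f\|_\KK^2 .
\end{equation}

\begin{lemma}\label{lem:conv}
For every $f\in\KK$, we have $Q_N(f)\dto\II(f)$ in $L^2(\YY^2)$.
\end{lemma}

\begin{proof}
Let $e$ be as in \eqref{eq:elem}. For large $N$, no cell meets two of the
intervals $A_k,A_l$ that are at positive distance. The restriction $i\ne j$ in
\eqref{eq:Q} can then be dropped, and
\[
Q_N(e)=\sum_{k,l}g_{kl}\,W_N(A_k)\otimes W_N(A_l),\qquad
W_N(A)\doteq\sqrt N\sum_i|A\cap J_i|\,\eps_i .
\]
Apart from at most two terms, which tend to zero in mean square, $W_N(A_k)$
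equals $N^{-1/2}\sum_{i:J_i\subset A_k}\eps_i$. These $m$ sums are independent,
and the $k$th has $N|A_k|+O(1)$ terms. By the central limit theorem,
$(W_N(A_k))_k\dto(W(A_k))_k$ in $L^2(\YY)^m$. The map
$(w_k)_k\mapsto\sum g_{kl}\,w_k\otimes w_l$ is continuous, since the $g_{kl}$
are bounded. Hence $Q_N(e)\dto\II(e)$.

Now let $f\in\KK$, and let $F:L^2(\YY^2)\to\RR$ be bounded and $1$-Lipschitz. By
\eqref{eq:Ibound} and \eqref{eq:Qbound},
\[
\limsup_{N\to\infty}\big|\EE F(Q_N(f))-\EE F(\II(f))\big|\le2\sqrt2\,\|f-e\|_\KK
\]
for every elementary $e$. The right side can be made arbitrarily small.
\end{proof}

\subsection{The Rosenblatt kernel}

The usual variance computation for the Rosenblatt law shows that $\mathfrak R$
is well defined.

\begin{lemma}\label{lem:norm}
Under \eqref{eq:regime} and \eqref{eq:int}, we have $\|\ff\|_\KK\le3K<\infty$.
\end{lemma}

\begin{proof}
For $\frac14<d<\frac12$ and $v\ne w$, the substitution $x=\min(v,w)-|v-w|t$
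gives
\[
\int_\RR(v-x)_+^{d-1}(w-x)_+^{d-1}dx=c_d|v-w|^{2d-1},\qquad
c_d\doteq\int_0^\infty t^{d-1}(1+t)^{d-1}dt .
\]
Splitting at $t=1$ shows that $c_d\le\frac1d+\frac1{1-2d}\le\frac3{1-2d}$. By
Tonelli's theorem,
\[
\int_{\RR^2}\ff^2\,dx\,dy=c_{d(r)}c_{d(s)}\int_0^1\!\!\int_0^1|v-w|^{2\delta-2}dv\,dw
=\frac{c_{d(r)}c_{d(s)}}{\delta(2\delta-1)} .
\]
Finally, $\delta(2\delta-1)\ge\delta-\frac12\ge\sqrt{(2d(r)-1/2)(2d(s)-1/2)}$ by
the inequality of arithmetic and geometric means. Integration against $\nu$
gives $\|\ff\|_\KK^2\le9K^2$.
\end{proof}

\section{Proofs of Main Results}\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:L2}}

We use \eqref{eq:Q} with the shifted cells
\begin{equation}\label{eq:cells}
J_i\doteq\Big(\frac{i-H-2}N,\ \frac{i-H-1}N\Big],
\end{equation}
and we show that every lag is close in mean square to the same random element
$Q_N(\ff)$. Fix $h\in\{0,\dots,H\}$ and put
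\[
a_{ij}(r,s)\doteq N^{-\delta}\sum_{n=1}^Nu_{n+h-i}(r)\,u_{n-j}(s),\qquad
\zeta_i\doteq\eps_i\otimes\eps_i-\EE(\eps_0\otimes\eps_0).
\]
Inserting \eqref{eq:modelL2} into \eqref{eq:acov} gives
\begin{equation}\label{eq:split}
\Xi_N(\widehat\gamma_{N,h}-\gamma_h)=O_{N,h}+D_{N,h},\qquad
O_{N,h}\doteq\sum_{i\ne j}a_{ij}\,\eps_i\otimes\eps_j,\quad
D_{N,h}\doteq\sum_ia_{ii}\,\zeta_i .
\end{equation}
To justify the expansion, keep only the innovations with $|i|\le M$ and let
$M\to\infty$. The left side converges in mean, since
$\|x\otimes y\|=\|x\|\|y\|$. The off-diagonal sum converges in mean square by
Lemma \ref{lem:ineq} and \eqref{eq:wellposed}. Hence the diagonal sum converges
in mean.

\begin{lemma}\label{lem:off}
Under \eqref{eq:regime} and \eqref{eq:int},
$\EE\|O_{N,h}-Q_N(\ff)\|^2\to0$.
\end{lemma}

\begin{proof}
For $x\in J_i$, put
$\varphi_{N,h}(r,v,x)\doteq N^{1-d(r)}u_{\lceil Nv\rceil+h-i}(r)$, and define
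\[
f_N(r,s,x,y)\doteq\int_0^1\varphi_{N,h}(r,v,x)\,\varphi_{N,0}(s,v,y)\,dv .
\]
This kernel equals $Na_{ij}$ on $J_i\times J_j$, so $O_{N,h}=Q_N(f_N)$. By
\eqref{eq:Qbound}, it suffices to show that $f_N\to\ff$ in $\KK$.

Let $x\in J_i$ and $k=\lceil Nv\rceil+h-i$, so that
$\varphi_{N,h}(r,v,x)=((k+1)/N)_+^{d(r)-1}$. Since $0\le h\le H$, the choice
\eqref{eq:cells} gives
\[
k<N(v-x)<k+H+2 .
\]
If $k<0$, then $\varphi_{N,h}=0$. If $k\ge0$, then $0<v-x<(H+2)(k+1)/N$. In both
cases,
\begin{equation}\label{eq:dom}
0\le\varphi_{N,h}(r,v,x)\le(H+2)\,(v-x)_+^{d(r)-1}.
\end{equation}
Moreover $(k+1)/N\to v-x$, so $\varphi_{N,h}(r,v,x)\to(v-x)_+^{d(r)-1}$ for
$v\ne x$. Both facts also hold for $\varphi_{N,0}$. Therefore
$0\le f_N\le(H+2)^2\ff$, and dominated convergence in $v$ shows that $f_N\to\ff$
wherever $\ff$ is finite. Since $\ff\in\KK$ by Lemma \ref{lem:norm}, dominated
convergence in $\KK$ finishes the proof.
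\end{proof}

\begin{lemma}\label{lem:diag}
Under \eqref{eq:regime} and \eqref{eq:mom}, $\EE\|D_{N,h}\|^2\to0$.
\end{lemma}

\begin{proof}
The $\zeta_i$ are centered and i.i.d., so
\[
\EE\|D_{N,h}\|^2=\int_{\YY^2}\theta_N(r,s)^2\,\EE\zeta_0(r,s)^2\,\mu(dr)\mu(ds),
\qquad \theta_N\doteq\Big(\sum_ia_{ii}^2\Big)^{1/2}.
\]
As $\EE\|\zeta_0\|^2\le\EE\|\eps_0\|^4<\infty$, it is enough to show that
$\theta_N$ tends to zero pointwise and is uniformly bounded.

For a sequence $b$, put $(S_Nb)_i\doteq\sum_{n=1}^Nb_{n-i+1}$. The sequence
$S_Nb$ is a combination, with weights $b_k$, of indicators of blocks of $N$
integers. It is also a sum of $N$ reflected translates of $b$. For $q\ge1$, the
triangle inequality therefore gives
\begin{equation}\label{eq:tri}
\|S_Nb\|_q\le N^{1/q}\|b\|_1\qquad\text{and}\qquad\|S_Nb\|_q\le N\|b\|_q .
\end{equation}
Since $u_{k+h}\le u_k$ for $k\ge0$, we have $0\le a_{ii}\le(S_Nb)_i$ with
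$b_k=N^{-\delta}k_+^{\delta-2}$. Recall that $\frac12<\delta<1$. The first bound
in \eqref{eq:tri} gives
$\theta_N\le N^{1/2-\delta}\sum_{k\ge1}k^{\delta-2}\to0$. Next,
$t^\delta\le t^{1/2}+t$ for $t>0$, so
\begin{equation}\label{eq:b}
b_k=k^{-2}(k/N)^\delta\le N^{-1/2}k^{-3/2}+N^{-1}k^{-1},\qquad k\ge1 .
\end{equation}
Apply the first bound in \eqref{eq:tri} to the first term and the second bound
to the second term. This yields
$\theta_N\le\sum_{k\ge1}k^{-3/2}+(\sum_{k\ge1}k^{-2})^{1/2}<4$.
\end{proof}

By \eqref{eq:split} and Lemmas \ref{lem:off} and \ref{lem:diag}, the vector
$(\Xi_N(\widehat\gamma_{N,h}-\gamma_h))_{h=0}^H$ differs from
$(Q_N(\ff),\dots,Q_N(\ff))$ by a term that tends to zero in mean square. Lemma
\ref{lem:conv} gives $Q_N(\ff)\dto\mathfrak R$, and Slutsky's lemma proves the
theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The operator $U(j+1)^{T-I}U^*$ is multiplication by $(j+1)^{d-1}$. Hence
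$\{UX_n\}$ is the process \eqref{eq:modelL2} with innovations $U\eps_i$, and
these satisfy \eqref{eq:mom} and \eqref{eq:int}. For this process,
$\widehat\gamma_{N,h}-\gamma_h=(U\otimes U)(\widehat\Gamma_{N,h}-\Gamma_h)$.
Apply Theorem \ref{thm:L2}, and then apply the isometry $U^*\otimes U^*$ in each
coordinate. \qed

\section{Some Open Questions}\label{s:open}

The boundary and mixed regimes raised by DZ are not addressed here. Proposition
\ref{prop:mom} suggests two further problems.

\begin{question}
When $d$ is not constant, the innovations can have heavier tails in directions
where $d$ is large. Under \eqref{eq:int}, which condition on the tails of
$N^{-T}\eps_0$ is necessary and sufficient for the conclusion of Theorem
\ref{thm:main}?
\end{question}

\begin{question}
For regularly varying innovations whose diagonal part dominates, what is the
Hilbert space analogue of the stable limits of \citet{HK}?
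\end{question}

\appendix
\section{Proofs of the Complementary Results}

\subsection{Proof of Proposition \ref{prop:mom}}

(i) Choose $\alpha\in(p,1/d)$. Let $R_i$ be i.i.d.\ with $\PP(R_i>t)=t^{-\alpha}$
for $t\ge1$, let $\eta_i$ be i.i.d.\ symmetric signs independent of them, and put
\[
\eps_i\doteq\eta_iR_i^{-1}\one_{(0,R_i^4)} .
\]
Then $\|\eps_i\|_{L^4}=1$ and $\|\eps_i\|_{L^2}=R_i$, and $\EE R_i^p<\infty$.
Since $d$ is constant and $\int\sigma^2d\mu=\EE R_0^2<\infty$, condition
\eqref{eq:int} holds with or without the square root. So the hypotheses of DZ
are satisfied, with $U=I$.

Suppose that $\Xi_N(\widehat\gamma_{N,0}-\gamma_0)$ is tight. By Lemma
\ref{lem:off} and \eqref{eq:Qbound}, $O_{N,0}$ is bounded in mean square. Thus
$D_{N,0}$ is bounded in probability, and so is
$D_{N,0}-D'_{N,0}=\sum_ia_{ii}(\zeta_i-\zeta_i')$, where primes denote an
independent copy. The $a_{ii}$ are constants, with $a_{ii}\ge N^{-2d}$ for
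$1\le i\le N$. Also $\|\zeta_i-\zeta_i'\|\ge|R_i^2-(R_i')^2|$.

L\'evy's inequality \citep[Proposition 2.3]{LT} states that
$\PP(\sup_i\|Y_i\|>t)\le2\PP(\|\sum_iY_i\|>t)$ for independent symmetric $Y_i$
whose sum converges in probability. Hence, for each $t>0$,
\[
2\PP\big(\|D_{N,0}-D'_{N,0}\|>t\big)\ge1-(1-\pi_N)^N,
\]
where
\[
\pi_N\doteq\PP\big(|R_0^2-(R_0')^2|>tN^{2d}\big)
\ge\PP(R_0'\le2)\,(tN^{2d}+4)^{-\alpha/2}.
\]
Since $\alpha d<1$, we have $N\pi_N\to\infty$. So
$\liminf_N\PP(\|D_{N,0}-D'_{N,0}\|>t)\ge\frac12$ for every $t$, which is a
contradiction.

(ii) Only Lemma \ref{lem:diag} used \eqref{eq:mom}, so it suffices to show that
$D_{N,h}\to0$ in probability. Put $q=p/2\in(1,2]$. Then $1/q\le\delta<1$, and
\eqref{eq:b} can be replaced by $b_k\le N^{-1/q}k^{1/q-2}+N^{-1}k^{-1}$. This
bound does not depend on $(r,s)$, so \eqref{eq:tri} gives
\[
\Big(\sum_i\sup_{r,s}a_{ii}(r,s)^q\Big)^{1/q}\le
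C_q\doteq\sum_{k\ge1}k^{1/q-2}+\Big(\sum_{k\ge1}k^{-q}\Big)^{1/q}<\infty .
\]
Let $\zeta_i^M$ be $\zeta_i\one_{\{\|\zeta_i\|>M\}}$ minus its mean. The
variables $\zeta_i-\zeta_i^M$ are centered, bounded and i.i.d., so
$\sum_ia_{ii}(\zeta_i-\zeta_i^M)\to0$ in mean square by the proof of Lemma
\ref{lem:diag}. For independent centered elements $Y_i$ of a Hilbert space,
symmetrization with independent signs and Jensen's inequality give
\[
\EE\Big\|\sum_iY_i\Big\|^q\le2^q\EE\Big\|\sum_i\eta_iY_i\Big\|^q
\le2^q\EE\Big(\sum_i\|Y_i\|^2\Big)^{q/2}\le2^q\sum_i\EE\|Y_i\|^q .
\]
Therefore $\EE\|\sum_ia_{ii}\zeta_i^M\|^q\le(2C_q)^q\EE\|\zeta_0^M\|^q$ for all
$N$. The right side tends to zero as $M\to\infty$, because
$\EE\|\zeta_0\|^q<\infty$. \qed

\subsection{Proof of Theorem \ref{thm:first}}

We truncate the coefficients, as in \citet[Section 7.3]{BD}, and control the
error by Young's convolution inequality, which \citet{NP} use for scalar
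quadratic forms.

For a sequence of operators $u=(u_j)_{j\in\ZZ}$, put
$[u]\doteq(\sum_j\|u_j\|_\op^{4/3})^{3/4}$,
$\rho_u(m)\doteq\sum_j\|u_j\|_\op\|u_{j+m}\|_\op$ and
$X_n^u\doteq\sum_iu_{n-i}\eps_i$. Young's inequality gives
$\|\rho_u\|_2\le[u]^2$. For $[u],[w]<\infty$, consider the bilinear expression
\[
B_N(u,w)\doteq\frac1{\sqrt N}\sum_{n=1}^N
\big(X_n^u\otimes X_n^w-\EE(X_n^u\otimes X_n^w)\big)
=\sum_{i,j}L_{ij}\big(\eps_i\otimes\eps_j-\EE(\eps_i\otimes\eps_j)\big),
\]
where $L_{ij}\doteq N^{-1/2}\sum_{n=1}^Nu_{n-i}\otimes w_{n-j}$. Within each of
the three groups $i<j$, $i>j$ and $i=j$, the terms are orthogonal. Also
$\sum_{i,j}\|L_{ij}\|_\op^2\le\sum_m\rho_u(m)\rho_w(m)$. Hence
\begin{equation}\label{eq:young}
\EE\|B_N(u,w)\|^2\le3\,\EE\|\eps_0\|^4\,[u]^2[w]^2 .
\end{equation}

The vector in the theorem is $V_N=(B_N(u_{\cdot+h},u))_{h=0}^H$, with $u_j=0$
for $j<0$. Define $V_N^M$ in the same way after setting $u_j=0$ for $j>M$. By
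bilinearity and \eqref{eq:young},
\begin{equation}\label{eq:unif}
\lim_{M\to\infty}\sup_N\EE\|V_N-V_N^M\|^2=0 .
\end{equation}
Now $V_N^M=N^{-1/2}\sum_{n=1}^NY_n$ for a stationary, centered, square
integrable and $(M+H)$-dependent sequence $\{Y_n\}$. Let $P_k$ be orthogonal
projections of finite rank that increase to $I$. Then
\[
\EE\|(I-P_k)V_N^M\|^2\le(2M+2H+1)\,\EE\|(I-P_k)Y_0\|^2 .
\]
Together with \eqref{eq:unif}, this gives $\sup_N\EE\|(I-P_k)V_N\|^2\to0$ as
$k\to\infty$. Since $\{V_N\}$ is also bounded in mean square, it is tight.

For a real stationary finitely dependent sequence with mean zero and finite
variance, the variances of the normalized partial sums converge, and the sums
converge in distribution to the centered normal law with the limiting variance
\citep[Theorem 6.4.2]{BD}. This applies to $\langle V_N^M,\phi\rangle$ for every
$\phi$. By \eqref{eq:unif}, both conclusions pass to $\langle V_N,\phi\rangle$.
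So $V_N$ converges to a centered Gaussian element whose covariances are the
limits of those of $V_N$.

For the two coordinates in the theorem, the covariance of $V_N$ is
$\sum_{|m|<N}(1-|m|/N)\beta_m$, where
\begin{align*}
\beta_m&\doteq\operatorname{Cov}\big(\langle X_{m+p},a\rangle\langle X_m,b\rangle,\
\langle X_q,a'\rangle\langle X_0,b'\rangle\big)\\
&=\Gamma_{m+p-q}(a,a')\Gamma_m(b,b')+\Gamma_{m+p}(a,b')\Gamma_{m-q}(b,a')
+\sum_i\kappa(u_{m+p-i}^*a,u_{m-i}^*b,u_{q-i}^*a',u_{-i}^*b').
\end{align*}
All these terms are absolutely summable in $m$ and $i$, because $\rho_u$ and
$(\|u_j\|_\op)_j$ belong to $\ell^2$. The limit is therefore $\sum_m\beta_m$,
which is the stated formula. \qed

\end{document}
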